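# The vortex crystal of the three-dimensional Josephson junction array: Stability against disorder and influence of anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vortex crystal of the three-dimensional Josephson junction array survives quenched point disorder. We treat the model simulated by Jagla and Balseiro: a stacked triangular network with 1/6 of a flux quantum per plaquette, random critical currents of relative width $D$, and anisotropy $\eta$. For bounded $\eta$, and $D$ bounded away from 1, the crystal has true long-range order when $T\eta$ and $D^2\eta$ are small, and the Gibbs state is unique when $T\eta$ is large. A crystalline phase therefore exists at every anisotropy. As $\eta\to0$ it withstands every $D<1$, and its melting temperature is of exact order $1/\eta$. In bulk samples there is thus no optimum anisotropy for crystalline order.

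## I. INTRODUCTION

The vortex structure of a high temperature superconductor results from a competition between vortex repulsion, thermal agitation and pinning. The outcome depends strongly on how firmly the planes are coupled. The three-dimensional Josephson junction array (JJA), or uniformly frustrated XY model, contains these ingredients without any assumption on the shape or number of the vortex lines. Its vortex lattice was found numerically to melt through a first order transition [1].

Jagla and Balseiro [2] added disorder $D$ and anisotropy $\eta$, and proposed a $D$-$\eta$ phase diagram from simulations and a phenomenological free energy. They argued that both $\eta\to\infty$ and $\eta\to0$ are effectively two-dimensional. Their region of first order melting is accordingly widest at an optimum anisotropy, which they noted depends on the thickness. Later simulations followed the ordered phase to stronger pinning [3,4]. Analytical work predicts that point disorder turns a lattice in the continuum into a Bragg glass [5], while a commensurate elastic medium keeps true order if the disorder is weak [6].

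To our knowledge it has not been proved that the disordered array has a crystalline phase at all. Random critical currents act on the crystal as a random field, and in two dimensions this destroys the order [7]. In three dimensions stability is known for the random field Ising model [8]. The short proof of Ding and Zhuang [9] has been extended to systems with finitely many ground states exchanged by a symmetry that acts locally [10]. The array meets neither condition. Its ground states carry a continuous phase, and some of them are related only through an inversion of the whole lattice.

In this paper we prove that the crystal is stable in the model of Ref. 2, with estimates that are uniform as $\eta\to0$. They cover disorder that is not weak at all on the scale of one junction. Our approach has two parts. We first show that a nearly crystalline sample can be cut, and its phase reset along the cut, at a cost much smaller than that of a domain wall. We then bound the free energy of a domain by conditional averages of the free energy of the whole sample, which requires no local symmetry.

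Section II states the results and determines the ground states. Section III gives the coarse-grained description, and Sec. IV completes the proof. Section V discusses the role of thickness and the relation to simulations, and Sec. VI concludes.

## II. THE VORTEX CRYSTAL

### A. The model

The variables are $\psi=e^{i\theta}$ on the sites of a stacked triangular lattice, with energy

$$\mathcal H=-\sum_{ab\ \rm junctions}(1+D\omega)\cos\varphi-\eta^{-2}\sum_{c\ \rm junctions}(1+D\omega)\cos\varphi .\tag{1}$$

The $\omega$'s are independent and uniform on $[-1,1]$. The angle $\varphi=\theta'-\theta-A$ is the gauge invariant phase difference. The vector potential $A$ vanishes on $c$ junctions and has circulation $60^\circ$ around each triangle. Brackets denote thermal averages and a bar denotes the disorder average.

We orient the in-plane junctions along unit vectors $a_1,a_2,a_3$ at $120^\circ$, so that they run counterclockwise around the "up" triangles. These triangles form three $\sqrt3\times\sqrt3$ classes, numbered so that translation by $a_1$ raises the class by one.

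For $k=1,2,3$, *crystal $k$* has $\varphi=100^\circ$ on the edges of the triangles of class $k$, $\varphi=-20^\circ$ on the other in-plane junctions, and $\varphi=0$ on the $c$ junctions. These values are compatible with the flux, and put a straight vortex line through every triangle of class $k$. Crystals 4, 5 and 6 are obtained by inversion in the plane. We fix a representative $\psi_k$ of each.

### B. Results

**Theorem.** *Fix $\eta_1\ge1$, $D_1<1$ and $\gamma>0$. There are constants $c,C>0$ such that the following holds for $0<\eta\le\eta_1$, $0\le D\le D_1$ and $T>0$.*

*(i) Suppose that*

$$T\eta\le c,\qquad D^2\eta\le c .\tag{2}$$

*Then there is a sequence of samples exhausting the lattice with this property. If the phases near the surface are held in any crystal $k$, the thermal and disorder average of the fraction of in-plane junctions whose angle differs by more than $20^\circ$ from that of crystal $k$ is at most $\gamma$.*

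*(ii) If $T\eta\ge C$, the Gibbs state is unique for every realization of the disorder.*

A triangle whose three angles are within $20^\circ$ of those of crystal $k$ has the same vorticity as in that crystal. For small $\gamma$, part (i) therefore gives six distinct phases with Bragg peaks close to their ideal values.

The order is also a singularity of the bulk free energy. Add $y$ to the couplings on the triangles of class 1. The quenched free energy per site is concave in $y$ and independent of boundary conditions. Comparing boundary conditions 1 and 2 shows that its slope jumps at $y=0$ by at least

$$\cos40^\circ-\cos80^\circ-12\gamma ,\tag{3}$$

which is positive for $\gamma\le0.04$. Let $T_m$ be the supremum of the temperatures at which the slope jumps. Then

$$c/\eta\le T_m\le C/\eta\qquad\text{whenever } D^2\eta\le c .\tag{4}$$

For any $D<1$, the last condition holds once $\eta$ is small enough.

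### C. Ground states

We use the Luttinger-Tisza comparison with a linear problem [11], here the hopping problem in a magnetic field [12]. In one plane let $U_j\psi(\mathbf r)=e^{-iA}\psi(\mathbf r+a_j)$, $K=\sum_j(U_j+U_j^\dagger)$ and $V_j=U_j^3$. The $V_j$ commute with all the $U_j$, and $V_1V_2V_3=-1$.

Expand $K^3$ in walks of three steps. Closed walks contribute $12\cos60^\circ=6$. Each nearest neighbor receives $11+4\cos120^\circ=9$. Straight walks give $V_j^{\pm1}$, and all other walks cancel. Hence

$$K^3-9K=6+\sum_j(V_j+V_j^\dagger)=9-W^\dagger W,\qquad W=1-V_1-V_2^\dagger .$$

The crystals satisfy $K\psi_k=\lambda\psi_k$ with $\lambda=2\cos100^\circ+4\cos20^\circ\simeq3.41$. They also satisfy $V_j\psi_k=e^{\pm i\pi/3}\psi_k$, with the upper sign for $k\le3$. Thus $W\psi_k=0$ and $\lambda^3-9\lambda=9$, and it follows that

$$(3\lambda^2-9)(\lambda-K)=W^\dagger W+(\lambda-K)(2\lambda+K)(\lambda-K).$$

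Now $2\lambda+K=2\lambda-6+\sum_j(1+U_j)^\dagger(1+U_j)$. If $\psi=\psi_k$ outside a finite region, the clean energy of the plane, measured from that of the crystal, is therefore the sum over sites of

$$h=\frac{|W\psi|^2+(2\lambda-6)|\chi|^2+\sum_j|\chi+U_j\chi|^2}{6\lambda^2-18},\qquad \chi=(\lambda-K)\psi .\tag{5}$$

This density is a sum of squares of linear forms of range 3.

**Lemma 1.** *If $|\psi|=1$ and $h=0$ on the whole plane, then $\psi$ is a constant multiple of some $\psi_k$.*

*Proof.* In a suitable gauge the $V_j$ are ordinary shifts, and the symbol of $W$ has exactly two zeros. A bounded solution of $W\psi=0$ is therefore $\psi_++\psi_-$, with $V_j\psi_\pm=e^{\pm i\pi/3}\psi_\pm$. Both parts satisfy $K\psi_\pm=\lambda\psi_\pm$. Since $|\psi|=1$ at $\mathbf r$, $\mathbf r+3a_1$ and $\mathbf r+6a_1$, one of them vanishes at each site and the other has modulus one.

As $\lambda>3$, a site in the support of $\psi_\pm$ has at least four neighbors in the same support. A nonempty support thus occupies at least five of the nine sites of the $3\times3$ unit cell, so only one support is nonempty. By inversion we may take $\psi=\psi_+$.

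On the nine-dimensional space $V_j=e^{i\pi/3}$ we have $K^3-9K=9$, $\operatorname{tr}K=0$ and $\operatorname{tr}K^2=54$. Each of the three roots of the cubic therefore has multiplicity three. Take indices modulo 3. Each function $g_k=\psi_{k+1}\psi_k^*$ is multiplied by $e^{-2\pi i/3}$ under translation by $a_1-a_2$. So $\psi_1,\psi_2,\psi_3$ are independent and $\psi=\sum_k z_k\psi_k$. Constancy of $|\psi|$ under this translation forces $\sum_kz_{k+1}z_k^*g_k=0$.

Around a triangle of class 1, the phases of $g_1,g_2,g_3$ advance by $-120^\circ,0,120^\circ$ per edge. These functions are therefore independent. All products $z_{k+1}z_k^*$ vanish, and only one $z_k$ is nonzero. ∎

## III. COARSE-GRAINED DESCRIPTION

Put $n=\lceil1/\eta\rceil$ and $b=n/T$. Condition (2) gives $b\ge1/c$ and $D^2/n\le c$. The $c$ axis couplings $J$ lie in $[\kappa n^2,2n^2]$, with $\kappa=(1-D_1)/\max(2,\eta_1)^2$.

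From now on $C$ and $c_0$ denote constants that depend only on $\eta_1$ and $D_1$. We choose, in this order, a small $\delta$, a small $\epsilon$, a large integer $w$, a small $\rho$, a large multiple $\ell$ of 6, and finally $c$. We write

$$\tau=\epsilon\ell^2,\qquad\alpha=\ell^{-6},\qquad M=\ell^4 .$$

In particular $\delta\tau$ exceeds any of the constants $C$.

### A. Cells

A *cell* consists of $n$ consecutive $c$ junctions of a column and the $n$ sites at their lower ends. We label cells by $s\in\mathbb Z^3$, with axes $a_1,a_2,\hat z$, and use the maximum norm. Two cells *touch* if they are at distance 1. The values $\sigma_s$ of $\psi$ at the bottom of the cells form the *skeleton*. The *ends* of cell $s$ are $\sigma_s$ and $\sigma_{s+\hat z}$.

All angles are integrated with the normalized uniform measure. Give each $c$ junction the normalized weight $q_J(\varphi)=e^{J\cos\varphi/T}/I_0(J/T)$. For given ends, the product of these weights is a measure $q_s$ on the interior phases of the cell. Up to a constant, the Boltzmann weight is

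$$\prod_s d\sigma_s\,dq_s\;\exp\Big[-b\sum_s(h_s+d_s)\Big].$$

Here $h_s$ is the mean of $h$ over the cell, and $d_s=-(D/n)\sum\omega\cos\varphi$, summed over the $3n$ in-plane junctions starting in it.

Divide each cell into $m=\min(n,M)$ segments of nearly equal length, in the same way for all cells. Let $o_j$ be the largest value of $|\psi-\psi'|$ on segment $j$, endpoints included. Define

$$\Omega_s=m\sum_jo_j^2,\qquad e_s=h_s+\Omega_s,\qquad \tilde e_s=h(\text{bottom site})+|\sigma_{s+\hat z}-\sigma_s|^2 .$$

These quantities do not depend on the disorder. Two values of $\psi$ in a cell differ by at most $\sqrt{\Omega_s}$, and $\sqrt h$ is a seminorm. Hence

$$\tilde e_s\le C\sum_{|s'-s|\le3}e_{s'},\qquad h_s\le C\tilde e_s+C\sum_{|s'-s|\le3}\Omega_{s'} .\tag{6}$$

To *freeze* a cell in crystal $k$ is to set $\psi=\psi_k$ on it, ends included, and to drop $q_s$. For a finite set $A$ of cells, freeze all cells outside $A$ and all cells within distance 4 of its complement. Let $Z^k(A)$ be the resulting partition function, with energy $E_A=\sum_{s\in A}(h_s+d_s)$, and put $F^k(A)=-b^{-1}\ln Z^k(A)$. This free energy depends only on the disorder in $A$.

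**Lemma 2.** *There is $c_0\in(0,1]$ such that, for large $b$ and any ends $\sigma,\sigma'$:*

*(a) $\int e^{c_0b\Omega_s}dq_s\le e^{\alpha b}$.*

*(b) With $\Delta=|\sigma-\sigma'|^2+\alpha$, we have $q_s(\Omega_s\le C\Delta)\ge e^{-Cb\Delta}$.*

*(c) Freezing one more cell in crystal $k$ lowers $F^k$ by at most $C\ell^{-3}$.*

*(d) For each junction, $|\partial F^k/\partial\omega|\le CD\,[\,n^{-1}+(bn)^{-1/2}\,]$.*

*Proof.* Adding $\pm t/n$ to each angle of a cell turns its upper end by $\pm t$ and changes $\sqrt{\Omega_s}$ by at most $2|t|$. Moreover,

$$\prod q_J(\varphi+t/n)\,q_J(\varphi-t/n)\ge e^{-2bt^2}\prod q_J(\varphi)^2 .\tag{7}$$

(a) If the upper end is integrated over, the angles are independent, symmetric and sub-Gaussian, with variance parameter $C/(bn)$. Doob's inequality on each segment then bounds the mean of $e^{2c_0b\Omega_s}$ by $C^M$, for a suitable $c_0$. Let $|t|\le b^{-1/2}$. By (7) and the Schwarz inequality, the integral in (a) is at most $C$ times the sum of the integrals of $e^{2c_0b\Omega_s}$ with the end turned by $t$ and by $-t$. Averaging over $t$ gives the bound $C^M\sqrt b\le e^{\alpha b}$.

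(b) With a free upper end, the event $\Omega_s\le\alpha$ has probability at least $1/2$. It thus has $q_s$ measure at least $1/2$ for some position of that end, necessarily within $\sqrt\alpha$ of $\sigma$. Turn the end by the angle $t$ that brings it to $\sigma'$. Then (7), the Schwarz inequality and (a) give $q_s(\Omega_s\le2\alpha+8t^2)\ge\frac14e^{-2bt^2-\alpha b}$.

(c) Let $Z(\theta)$ be the partition function with one free skeleton phase fixed at $\theta$. Turning the two adjoining cells with a linear profile gives $(\ln Z)''\ge-Cb$. Hence $Z(\theta)\le C\sqrt b\int Z$, and fixing the two ends costs at most $\alpha$ in free energy. By (b), restricting the interior to $\Omega_s\le C\alpha$ costs at most $C\alpha$. On that set the in-plane energy is within $C\sqrt\alpha$ of its frozen value.

(d) This is immediate for in-plane junctions, and for $c$ junctions if $n=1$. Otherwise write the Gibbs density of the angle of a $c$ junction as a multiple of $q_J(\varphi)e^{g(\varphi)}$, with $g(0)=0$. Spreading a change of $\varphi$ evenly over the other $n-1$ junctions of the cell shows that $g''\ge-Cb$. By periodicity, $|g'|\le Cb$.

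Thus $|g|\le Y\sqrt X$, where $X=J(1-\cos\varphi)/T$ and $Y=C\sqrt{b/n}$. Under the law $q_J$ we have $\langle e^{X/2}\rangle_0\le C$. It follows that $|\langle X\rangle-\langle X\rangle_0|\le C(Y+Y^2)$. For $Y\le1$ this comes from $|e^g-1|\le Y\sqrt Xe^{\sqrt X}$. For $Y>1$ it comes from $\langle e^{X/4}\rangle\le Ce^{CY^2}$ and Jensen's inequality. Finally, $|\partial F^k/\partial\omega|\le(CD/b)\,|\langle X\rangle-\langle X\rangle_0|$. ∎

### B. Blocks

Given $k$, put $u=\sigma/\psi_k$. A cell $s$ is *$(k,\rho)$-regular* if $|u_{s'}-u_{s''}|\le\rho$ for all touching cells $s',s''$ within distance 2 of $s$. For $\rho=1/10$ we say *$k$-regular*, and we call a cell *irregular* if it is $k$-regular for no $k$. Two different crystals differ by at least $40^\circ$ on some junction at every site. Hence $k$ is unique, and touching regular cells have the same $k$.

**Lemma 3.** *For each $\rho\le1/10$ there are $R_\rho$ and $C_\rho$ with the following property. In any set of cells, the number that are $(k,\rho)$-regular for no $k$ is at most $C_\rho$ times the sum of $e_s$ within distance $R_\rho$ of the set.*

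*Proof.* By (6) it suffices to find an $R$ such that every such cell has $\sum\tilde e\ge1/R$ within distance $R$. If there were none, translation and compactness would give a skeleton with $\tilde e\equiv0$ that is not a crystal. This contradicts Lemma 1. ∎

Group the cells into cubic *blocks* $x\in\mathbb Z^3$ of side $\ell$. Let $h_x,d_x,e_x$ be the sums over a block, and put $\mathcal E_x=\sum_{|y-x|\le1}e_y$. A block is *bad* if $\mathcal E_x>\tau$, and *good* otherwise.

Consider the cube of side $2\ell$ centered on a good block. It contains at most $C\tau$ irregular cells, and these bound the sets of $k$-regular cells. By the relative isoperimetric inequality there is one $k$ such that

$$\text{all but }C\epsilon^{3/2}\ell^3\text{ cells of the cube are }k\text{-regular}.\tag{8}$$

We call the block *$k$-good*. Touching good blocks have the same label $k$, because their cubes overlap in at least $\ell^3$ cells.

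To bound the random energy, replace $\cos\varphi$ in each segment by its value in the lowest layer. This is exact if $n\le M$. Otherwise the error in $d_s$ is at most $C/M$ times the sum of $\sqrt\Omega$ over $s$ and the cells touching it. Therefore

$$|d_x|\le\zeta_x+1+\ell^{-3}\mathcal E_x .\tag{9}$$

Here $\zeta_x$ is $D/n$ times the sum of $|\sum_{\rm segment}\omega|$ over all segments and in-plane directions in the block. The $\zeta_x$ are independent and bounded by $3\ell^3$, and

$$\overline{\zeta_x}\le C\ell^5D/\sqrt n .\tag{10}$$

Thus the disorder averages out along a cell when $D^2\eta$ is small.

### C. Cutting the sample

The sample $\Lambda$ is a cube of $2N$ blocks per side, $N\ge2$. Let $U$ be a set of blocks with finite boundary, and put $A=U\cap\Lambda$. Let $\partial'U$ be the set of blocks of $U$ that touch its complement, and ${\rm dist}(s)$ the distance from $s$ to the cells outside $U$.

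For an integer $a\in[\ell/4,\ell/2]$, the *core* consists of the skeleton sites with ${\rm dist}>a+w$ and the cells having both ends among them. Let $Z_a(\psi)$ be the integral that defines $Z^k(A)$, with the core held at its values in $\psi$ and the factors $q_s$ of the core omitted. Integrating $Z_a$ over the core, with those factors, gives back $Z^k(A)$.

**Lemma 4.** *Suppose that $U\subset\Lambda$, or that $\psi$ satisfies boundary condition $k$ on $\Lambda$. Then the average over $a$ of $-b^{-1}\ln Z_a(\psi)$ is at most*

$$E_A(\psi)+\sum_{x\in\partial'U}\big(\delta\tau+2\zeta_x+C_\ell\,\mathbf 1[x\text{ is not }k\text{-good}]\big),\tag{11}$$

*where $C_\ell$ depends only on $\ell$ and $\kappa$.*

The averaging over $a$ is De Giorgi's slicing device. See Ref. 13 for a related change of boundary values in a frustrated XY model at zero temperature.

*Proof.* Let $\xi(s)$ rise linearly from 0 at ${\rm dist}=a-w$ to 1 at ${\rm dist}=a+w$, and be constant elsewhere. Write $u=e^{i\vartheta}$ with $\vartheta\in(t-2\pi,t]$, where $t$ is uniform on $[0,2\pi)$. On $k$-regular cells put $u'=e^{i\xi\vartheta}$. On the other cells put $u'=u$ if ${\rm dist}>a$, and $u'=1$ otherwise. The new skeleton $u'\psi_k$ agrees with the old one on the core and respects the frozen cells. Denote its energy density by $\tilde e'$.

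We bound $Z_a$ from below by restricting the integral. Each free skeleton site outside the core is kept within $\sqrt\alpha$ of the new skeleton. Each unfrozen cell outside the core is restricted as in Lemma 2(b). By that lemma, (6) and $h\ge0$, the excess over $E_A(\psi)$ is at most

$$C\sum_{|{\rm dist}(s)-a|\le w+10}(\tilde e'_s+\Omega_s),$$

plus $C\alpha\ell^3$ per block of $\partial'U$, plus the change of $d_x$ in these blocks. A block that is not $k$-good contributes at most $C_\ell$. In a $k$-good block, (9) bounds the change of $d_x$ by $2\zeta_x+C$. For the cells of such a block there are three cases.

1. All cells within distance 3 of $s$ are $k$-regular. Since $h$ vanishes on $\psi_k$, we have $\tilde e'_s\le C\sum|\nabla u'|^2$, summed over nearby touching pairs. The branch cut separates a pair with probability at most $C|\nabla u|$. The average of $\tilde e'_s$ over $t$ is therefore at most $C(w^{-2}+\sum|\nabla u|)$. By Lemma 3, $|\nabla u|\le\rho$ except at $C_\rho\tau$ cells.
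2. None of them is $k$-regular. Then $\tilde e'_s$ equals $\tilde e_s$ or 0, unless $|{\rm dist}(s)-a|\le4$, in which case it is at most $C$. The number of such cells in the block is bounded by (8).
3. Otherwise there is an irregular cell within distance 3. At most $C\tau$ cells are of this kind, and each has $\tilde e'_s\le C$.

As $a$ varies, a given cell enters the sum with probability at most $Cw/\ell$. It has $|{\rm dist}-a|\le4$ with probability at most $C/\ell$. The average contribution of a $k$-good block is thus at most

$$C\ell^2\big(\epsilon^{3/2}+w^{-1}+w\rho\big)+C\,C_\rho w\tau/\ell .$$

Choosing $\epsilon,w,\rho,\ell$ in turn makes this smaller than $\delta\epsilon\ell^2/2=\delta\tau/2$. ∎

## IV. FREE ENERGY OF DOMAINS

For a set $A$ of blocks, $|A|$ is their number and $|\partial A|$ is the number of boundary faces. Freezing the cells along the interface, Lemma 2(c) gives, for $A\subset\Lambda$,

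$$F^k(\Lambda)\le F^k(A)+F^k(\Lambda\setminus A)+\delta\tau|\partial A| .\tag{12}$$

Let $p$ be the maximum, over $k$ and $x$, of the disorder-averaged probability that block $x$ is not $k$-good in $\Lambda$ with boundary condition $k$. Put $p_0=\min(\gamma/2,\ \delta\tau/(2C_\ell))$. We shall show, for $c$ small independently of $N$, that

$$p\le2p_0\quad\Longrightarrow\quad p\le p_0 .\tag{13}$$

### A. Mean value

**Lemma 5.** *If $p\le2p_0$, there is a number $f\le\delta\tau$ such that, for all $k$ and all $A\subset\Lambda$,*

$$\overline{F^k(A)}\le f|A|+C\delta\tau|\partial A|,\qquad \overline{F^k(\Lambda)}-\overline{F^k(\Lambda\setminus A)}\ge f|A|-C\delta\tau|\partial A| .$$

*Proof.* We first distribute $F^k(\Lambda)$ among the blocks. Let $|q_s|$ be the mass of $q_s$, and consider the relative entropy of the Gibbs state with respect to $\prod d\sigma_s\,dq_s/|q_s|$. Expand it by the chain rule, revealing first the skeleton and then the interiors, block by block. Let $r_x\ge0$ be the sum of the two terms belonging to $x$. Define

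$$\nu_x=\overline{\Big\langle h_x+d_x-b^{-1}\sum_{s\in x}\ln|q_s|\Big\rangle+b^{-1}r_x},$$

where frozen cells are omitted from the inner sum. Write $\nu(A)=\sum_{x\in A}\nu_x$. Then $\nu(\Lambda)=\overline{F^k(\Lambda)}$.

Apply the Gibbs variational principle to $Z^k(A)=\int Z_a\prod_{\rm core}d\sigma\,dq$. As trial state take the core marginal of the Gibbs state of $\Lambda$. By convexity its relative entropy is at most $\sum_{x\in A}r_x$. For the cells outside the core, Lemma 2(a) gives $-b^{-1}\ln|q_s|\ge-\alpha$. Now average over $a$ and over the disorder, using (10), (11) and $C_\ell p\le\delta\tau$. With $U=A$, and then with $U=\mathbb Z^3\setminus A$, we obtain

$$\overline{F^k(A)}\le\nu(A)+C\delta\tau|\partial A|,\qquad\overline{F^k(\Lambda\setminus A)}\le\nu(\Lambda\setminus A)+C\delta\tau|\partial A| .\tag{14}$$

Together with (12), this gives

$$\overline{F^k(A)}=\nu(A)+O(\delta\tau|\partial A|).\tag{15}$$

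The left side of (15) is invariant under block translations. Let $Q$ be a cube of side $N$, and put $f_k=\overline{F^k(Q)}/N^3$. If $A$ lies in one octant of $\Lambda$, average (15) over $N^3$ translates of $A$ pointing into $\Lambda$. Each block of $A$ then sweeps out a translate of $Q$, and the sum of $\nu$ over that translate is $f_kN^3+O(\delta\tau N^2)$. Since $|A|\le2N|\partial A|$, we find

$$\nu(A)=f_k|A|+O(\delta\tau|\partial A|).\tag{16}$$

A general $A$ is the union of its intersections with the eight octants, none of which has a larger boundary than $A$. So (16) holds for all $A\subset\Lambda$.

It remains to compare different $k$. Freezing every cell gives $f_k\le C\le\delta\tau$. Equation (9), with $h\ge c_0(e-\Omega)$ and Lemma 2(a), gives $f_k\ge-\overline{\zeta_x}-C\ge-\delta\tau$.

For any $k,k'$, some lattice translation, possibly combined with an inversion, maps crystal $k'$ to crystal $k$. It can be chosen to map $Q$ into the concentric cube $Q^+$ of side $N+2$, and it preserves the law of the disorder. Freeze the rest of $Q^+$. The frozen junctions contribute zero on average, so $\overline{F^k(Q^+)}\le\overline{F^{k'}(Q)}+CN^2$. Applying (15) and (16) to $Q^+$ gives $f_k\le f_{k'}+C\delta\tau/N$.

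We may therefore replace every $f_k$ in (16) by $f=f_1$. Then (14) proves the lemma. ∎

### B. Fluctuations

Following Aizenman and Wehr [7], we use conditional averages of the free energy. Let $\mathbb E_A$ denote the average with the disorder in $A$ held fixed, and define

$$G^k(A)=\mathbb E_AF^k(\Lambda)-\overline{F^k(\Lambda)},\qquad \hat G^k(A)=\mathbb E_{\Lambda\setminus A}F^k(\Lambda)-F^k(\Lambda).$$

Both vanish for $A=\emptyset$. Let $G$ be any of these twelve functions. Lemma 2(d) and McDiarmid's bounded differences inequality, applied to $A\setminus B$ and to $B\setminus A$, give

$${\rm Prob}\big(|G(A)-G(B)|>t\big)\le4\exp\Big(-\frac{t^2}{v\,|A\triangle B|}\Big),\qquad v=C\ell^3D^2\Big(\frac1n+\frac1b\Big).\tag{17}$$

Connectedness of sets of blocks will always refer to touching. We write $S^+$ for the union of $S$ and the blocks touching it.

**Lemma 6.** *Fix a block $x$. If $c$ is small, the following holds with probability at least $1-p_0/2$. For every connected set $S$ within distance $|S|$ of $x$,*

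$$\sum_{y\in S^+}\zeta_y\le\delta\tau|S|,\qquad |G(A)|\le\delta\tau|S|,$$

*for all twelve $G$ and all finite $A$ whose boundary faces are faces of blocks of $S$.*

*Proof.* There are at most $C^L$ sets $S$ with $|S|=L$. For each, the first bound fails with probability at most $e^{-t\delta\tau L}\big(\overline{e^{t\zeta}}\big)^{27L}$. Take $t$ large, and then $c$ so small that $\overline{e^{t\zeta}}\le2$, which is possible by (10). The total probability of failure is then as small as we wish.

For the second bound we use the coarse-graining of Fisher, Fröhlich and Spencer [14]. For $R=1,2,4,\dots$, let $A_R$ be the union of the dyadic cubes of side $R$ that are more than half filled by $A$. If two touching cubes are of opposite type, a box of side $2R$ containing them holds at least $R^2/C$ boundary faces of $A$. Consequently:

- $A_R$ has at most $CL/R^2$ boundary faces of side $R$, all within distance $CR$ of $S$;
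- $|A_R\triangle A_{2R}|\le CRL$;
- $A_R$ is empty when $R^2>CL$.

List the faces of $A_R$ in the order in which they are met by a tour of $S$ of length $CL$ starting at $x$. In units of $R$, this list has at most $CL/R^2$ steps, of total length at most $CL/R$. The number of possible pairs $(A_R,A_{2R})$ is therefore at most

$$\exp\big(CLR^{-2}\ln2R\big)\le\exp\big(CLR^{-3/2}\big).$$

By (17), the probability that some pair has $|G(A_R)-G(A_{2R})|>\delta\tau LR^{-1/4}/10$ is at most

$$4\exp\Big[-\Big(\frac{\delta^2\tau^2}{Cv}-C\Big)LR^{-3/2}\Big].$$

For $R^2\le CL$ we have $LR^{-3/2}\ge L^{1/4}/C$. The sum over $L$ and $R$ thus tends to zero with $v$, and hence with $c$. Outside these events, summing the increments over $R$ gives $|G(A)|\le\delta\tau L$. ∎

### C. Proof of the theorem

We use contours in the manner of Pirogov-Sinai theory [15]. A *contour* $S$ is a connected component of the set of blocks within distance 1 of a bad block. At least $|S|/27$ of its blocks are bad, so

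$$\sum_{y\in S}e_y\ge\tau|S|/729 .\tag{18}$$

The blocks touching $S$ from outside are good. Within one component of the complement of $S$ they form a connected set [15,16], so they share a label. The finite components lie in $\Lambda$, since a block outside $\Lambda\cup S$ can move away from $\Lambda$ without meeting $S$. Let $A_j$ be the union of the finite components with label $j$. Let $A_0$ be the part of the infinite component that lies in $\Lambda$.

Take boundary condition $k$. If block $x$ is not $k$-good, it lies in, or is enclosed by, a contour whose exterior label is $k$. Assume $p\le2p_0$, and take a realization of the disorder for which Lemma 6 holds. We bound the probability $P(S)$ of one such contour with given labels.

On $S$, the inequalities $h\ge c_0(e-\Omega)$, (9) and (18) give

$$\sum_{y\in S\cap\Lambda}(h_y+d_y)\ge\frac{c_0\tau}{1458}|S|-C\delta\tau|S|-c_0\sum_{s\in S}\Omega_s .$$

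On each of the at most seven pieces $A_j$, apply Lemma 4 with the label of that piece. Since some $a$ does at least as well as the average, $e^{-bE_{A_j}}$ is at most $e^{Cb\delta\tau|S|}\sum_aZ_a$.

Now integrate over all cells that are not in a core. Lemma 2(a) bounds each of these integrals by $e^{\alpha b}$, including the factor $e^{c_0b\Omega_s}$ on $S$. Integrating over the cores restores the partition functions of the pieces. The result is

$$P(S)\le\exp\Big\{-b\Big[\Big(\frac{c_0}{1458}-C\delta\Big)\tau|S|+\Delta F\Big]\Big\},\tag{19}$$

where

$$\Delta F=F^k(A_0)+\sum_{j=1}^6F^j(A_j)-F^k(\Lambda).$$

We need only *lower* bounds on the free energies of the pieces, and (12) supplies them. Apply $\mathbb E_{A_j}$ to (12), written for crystal $j$ and the set $A_j$. This leaves $F^j(A_j)$ unchanged and replaces $F^j(\Lambda\setminus A_j)$ by its mean. Lemma 5 then gives

$$F^j(A_j)\ge G^j(A_j)+f|A_j|-C\delta\tau|S| .$$

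In the same way, put $V=\Lambda\setminus A_0$ and apply $\mathbb E_{A_0}$. This gives

$$F^k(A_0)\ge F^k(\Lambda)+\hat G^k(V)-f|V|-C\delta\tau|S| .$$

These inequalities hold for all sets simultaneously. Every boundary face of $V$ or $A_j$ is a face of a block of $S$, so Lemma 6 bounds the terms $G$ and $\hat G$. The volume terms cancel up to $f\,|S\cap\Lambda|\le\delta\tau|S|$. Hence $\Delta F\ge-C\delta\tau|S|$.

The constants here do not depend on $\delta,\epsilon$ or $\ell$. For small $\delta$, Eq. (19) therefore gives $P(S)\le e^{-bc_0\tau|S|/3000}$. There are at most $C^L$ labelled contours of size $L$ that contain or enclose $x$. For large $b$ their total probability is at most $p_0/2$. Adding the exceptional probability of Lemma 6 proves (13).

For fixed $\Lambda$ and $\eta$, the number $p$ is continuous in $D$ and $T>0$. It tends to zero when $D=0$ and $T\to0$, because the Gibbs state then concentrates on configurations with $e\equiv0$. The region (2), with $D\le D_1$, is connected. Thus (13) implies $p\le p_0\le\gamma/2$ throughout it, for every $N$.

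Suppose that a cell is $k$-regular, and that it and the cells touching it have $\Omega\le1/100$. Then all its in-plane angles are within $2\arcsin(0.15)<20^\circ$ of those of crystal $k$. In a $k$-good block the other cells form a fraction at most $C\epsilon^{3/2}+C\tau/\ell^3\le\gamma/2$. This proves part (i).

For part (ii), represent the interior of each cell as a function of its ends and of an independent uniform variable. The array becomes a finite-range model with a product reference measure, and with interactions given by $b$ times the in-plane energy of a cell and by $-\ln|q_s|$. By (7), $(\ln|q_s|)''\ge-2b$ as a function of the angle between the ends. Periodicity then bounds the oscillation of $\ln|q_s|$ by $Cb$. All interactions are thus of order $b\le(1+\eta_1)/(T\eta)$. For large $T\eta$, Dobrushin's criterion [15] gives uniqueness. ∎

## V. THICKNESS DEPENDENCE, AND COMPARISON WITH SIMULATIONS

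The theorem of Aizenman and Wehr [7] applies to two-dimensional systems with bounded finite-range interactions. It states that the quenched free energy is differentiable with respect to the mean of couplings that have independent, continuously distributed random parts. A slab of any finite thickness is such a system. For $D>0$ it cannot have the jump (3), whatever the value of $\eta$.

Our theorem shows that the jump is present in the bulk. The limits of infinite thickness and $\eta\to0$ therefore do not commute. The picture of rigid, effectively two-dimensional lines used in Ref. 2 applies when the thickness is fixed. In a thick sample the lines are straight over about $1/\eta$ layers. The pinning energy accumulated over that length is of order $D\eta^{-1/2}$, while the energy of a wall is of order $\eta^{-1}$. The combinations $T\eta$ and $D^2\eta$ in (2) are those suggested by the anisotropic scaling of Blatter, Geshkenbein and Larkin [17].

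The limit $\eta\to\infty$ is two-dimensional even in the bulk. The free energy converges to that of a single plane, uniformly in $y$. By concavity and Ref. 7, the jump of its slope tends to zero at fixed $D>0$ and $T$. The dependence of $c$ on $\eta_1$ therefore cannot be removed. Nearly perfect order at a given disorder is lost at large $\eta$, whereas at small $\eta$ it occurs for every $D<1$.

The frontier drawn in Ref. 2 bounds the region of first order melting, while ours concerns the existence of the crystal. With this distinction in mind, our result is consistent with their expectation that the optimum anisotropy decreases with thickness. For crystalline order, no optimum remains in the bulk.

Olsson and Teitel [4] simulated a cubic array at flux $1/5$ and found that the commensurate lattice persists up to a finite disorder strength. Our theorem establishes the analogous stability for the triangular array. It also confirms, in a model with dislocations and vortex loops, the locked phase predicted by elastic theory [6]. There is no conflict with the Bragg glass [5], since the network breaks continuous translation symmetry.

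## VI. SUMMARY AND CONCLUSIONS

We have proved that the disordered three-dimensional JJA at flux $1/6$ has a vortex crystal phase with true long-range order. The phase exists at every anisotropy for weak disorder, and for every $D<1$ when $\eta$ is small. In the latter regime the melting temperature is of exact order $1/\eta$. The ordered region of the $D$-$\eta$ diagram, previously known from simulations of small samples, thus survives the thermodynamic limit and does not close on the side of small $\eta$.

The constants are not numerically useful, and we have treated only one value of the field. We have not determined the order of the melting transition, nor the behavior of the helicity moduli.
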